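\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}
\newcommand{\Hp}{\mathbf H}
\newcommand{\R}{\mathbf R}
\newcommand{\Cc}{\mathbf C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Harmonic mappings and beta numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C62, 31A05, 30C35}
\keywords{Harmonic mappings, quasiconformal mappings, bi-Lipschitz
mappings, beta numbers}

\begin{abstract}
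We determine the Jordan domains $\Omega$ such that all quasiconformal
harmonic mappings of the unit disk onto $\Omega$ are bi-Lipschitz. They
are exactly the quasidisks whose $L^1$ beta numbers satisfy
$\sup_{p\in\partial\Omega}\int_0^1\beta(p,r)\,dr/r<\infty$. For any other
Jordan domain there are counterexamples with dilatation arbitrarily close
to $1$. The class contains the Dini-smooth domains, for which the
bi-Lipschitz property was known, and also domains that are not $C^1$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

A mapping of a plane domain is \emph{harmonic} if its real and imaginary
parts are harmonic. By Lewy's theorem \cite{Lewy}, a harmonic
homeomorphism $f$ has non-vanishing Jacobian $J_f$. It is
\emph{$K$-quasiconformal} ($K$-q.c.) if
\[
|\nabla f|^2\le KJ_f,\qquad\text{where }|\nabla f|=|f_z|+|f_{\bar z}|.
\]
It is \emph{co-Lipschitz} if $f^{-1}$ is Lipschitz, and
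\emph{bi-Lipschitz} if both $f$ and $f^{-1}$ are. We write $\U$ for the
unit disk, $\Hp$ for the upper half-plane, $D(p,r)$ for a disk, and
$D_r^+=D(0,r)\cap\Hp$. Jordan domains are always bounded.

The study of q.c.\ harmonic mappings goes back to Martio \cite{Martio}.
Pavlovi\'c \cite{Pav} showed that such self-mappings of $\U$ are
bi-Lipschitz. For other image domains, Kalaj obtained the Lipschitz
estimate when the boundary is $C^{1,\alpha}$ \cite{K08} or Dini-smooth
\cite{K15}. He obtained the co-Lipschitz estimate when the boundary is
$C^{2,\alpha}$ \cite{K09} and then, by means of the distance function,
when it is $C^{1,1}$ \cite{K11}. Bo\v zin and Mateljevi\'c \cite{BM}
lowered $C^{1,1}$ to $C^{1,\alpha}$. The strongest result of this kind
known to us is due to Kalaj and Zhong.

\begin{proposition}[\cite{KZ}]\label{known}
A q.c.\ harmonic homeomorphism between bounded plane domains with
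Dini-smooth boundaries is bi-Lipschitz.
\end{proposition}

We replace smoothness by a condition that is necessary as well as
sufficient. For a Jordan curve $\gamma$, $p\in\gamma$ and $r>0$, put
\[
\beta(p,r)=\inf_{\ell}\frac1{r^2}\int_{\gamma\cap D(p,r)}
\dist(w,\ell)\,d\mathcal H^1(w),
\]
where $\ell$ runs over the lines through $p$. These are the $L^1$ beta
numbers of Jones and David--Semmes \cite{Jones,DS}. The condition is
\begin{equation}\label{B}
\sup_{p\in\gamma}\int_0^1\beta(p,r)\,\frac{dr}r<\infty .
\end{equation}

\begin{theorem}[The main theorem]\label{main}
For a Jordan domain $\Omega$ the following are equivalent.
\begin{itemize}
\item[(a)] Every q.c.\ harmonic mapping of $\U$ onto $\Omega$ is
bi-Lipschitz.
\item[(b)] For some $K>1$, every $K$-q.c.\ harmonic mapping of $\U$ onto
$\Omega$ is bi-Lipschitz.
\item[(c)] $\gamma=\partial\Omega$ is a quasicircle satisfying \eqref{B}.
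\end{itemize}
If they hold, then every $K$-q.c.\ harmonic mapping $f$ of $\U$ onto
$\Omega$ satisfies
\[
c^{-1}|z_1-z_2|\le|f(z_1)-f(z_2)|\le c|z_1-z_2|,\qquad z_1,z_2\in\U,
\]
with $c=c(K,\Omega,f(0))$.
\end{theorem}

The proof of sufficiency is local, so it extends
Proposition~\ref{known} in the finitely connected case as well.

\begin{corollary}\label{cor}
Let $\Omega_1$ and $\Omega$ be bounded domains, each bounded by finitely
many disjoint quasicircles satisfying \eqref{B}. Then every q.c.\ harmonic
mapping $f$ of $\Omega_1$ onto $\Omega$ is bi-Lipschitz.
\end{corollary}

\begin{proof}
Let $\varphi$ map $\U$ conformally onto the side of a component of
$\partial\Omega_1$ that contains $\Omega_1$. By quasiconformal reflection,
$\varphi$ and $f\circ\varphi$ are quasisymmetric near the unit circle.
Lemma~\ref{suff} below, applied to both in half-plane coordinates, shows
that $|\nabla f|$ is bounded above and below near that component. Lewy's
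theorem gives the same on compact subsets of $\Omega_1$. Since $f$ is
q.c.\ and both domains are quasiconvex, the claim follows.
\end{proof}

\begin{example}
(1) Dini-smooth curves satisfy \eqref{B}. So does the graph of
$\sum_j j^{-2}2^{-n_j}\cos(2^{n_j}x)$ for any increasing integers $n_j$,
because there $\beta(p,r)\le C\sum_j j^{-2}\min(2^{n_j}r,2^{-n_j}/r)$. For
$n_j=2^j$ this graph is not Dini-smooth.

(2) Add to a line similar smooth bumps of height and width $4^{-j}/j$ at
the points $4^{-j}$. The resulting curve satisfies \eqref{B} and is not
$C^1$.

(3) For small $\varepsilon>0$, the function
$\Phi(z)=z+\varepsilon(1-z)^{1+i}/\log\frac4{1-z}$ is conformal,
bi-Lipschitz and $C^1$ in $\overline\U$. For small $t>0$ the point
$\Phi(e^{it})$ deviates from the tangent at $1$ by
$t(c\sin\log t+o(1))/\log(1/t)$, with $c\ne0$. Hence
$\beta(1,r)\ge c'/\log(1/r)$. So for every $K>1$ some $K$-q.c.\ harmonic
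mapping onto $\Phi(\U)$ is not bi-Lipschitz, although the Riemann mapping
is.
\end{example}

Theorem~\ref{main} concerns the two-sided estimate. For the co-Lipschitz
estimate alone, (c) is sufficient but not necessary, since that estimate
holds for all convex image domains \cite{K04}. We do not characterize the
one-sided properties.

The closest relative of the sufficiency part is the Hopf lemma and boundary
Lipschitz estimate of Lian, Xu and Zhang \cite{LXZ} for non-divergence
equations, where flatness is measured in the supremum norm. We use an
energy estimate in place of barriers, which lets us measure it in $L^1$.
For necessity we deform $\Omega$ by inverses of harmonic mappings and
examine the Riemann mappings of the deformed domains. The origins of the
tools are indicated where they appear.

\section{Auxiliary results}

The letters $c,C$ denote positive constants, and $a\asymp b$ means
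$cb\le a\le Cb$. Call a Jordan domain $\Omega$ \emph{$N$-regular} if some
conformal mapping $\Phi$ of $\U$ onto $\Omega$ is $N$-bi-Lipschitz. For
$p=\Phi(\zeta)$, $|\zeta|=1$, put
\[
\phi(z)=\Phi\Big(\zeta\,\frac{i-z}{i+z}\Big)-p,\qquad
\chi(z)=\frac{\phi(z)}z,\qquad
S(\Omega,p)=\iint_{D_1^+}|\chi'|^2\,dA .
\]
In $\Hp$ we have, with constants depending on $N$,
\begin{equation}\label{phi}
|\phi'|\asymp|z+i|^{-2},\qquad|\chi|\asymp|z+i|^{-1},\qquad
|\chi'|\le C|z|^{-1}|z+i|^{-1}.
\end{equation}
Let $\mathcal D_s=\{z\in\Hp:s<|z|<1\}$. Part (i) of the next lemma is a
form of the length-area identity from the theory of angular derivatives;
compare \cite{RW}.

\begin{lemma}\label{area}
Let $\Omega$ be $N$-regular and $p\in\partial\Omega$.

{\rm(i)} For $0<s<1$, with $O(1)$ depending only on $N$,
\[
\iint_{\Omega\setminus D(p,s)}\frac{dA}{|w-p|^2}
=\pi\log\frac1s+\iint_{\mathcal D_s}\Big|\frac{\chi'}\chi\Big|^2dA+O(1).
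\]

{\rm(ii)} Let $T$ be $C^2$ near $\overline\Omega$, let
$\Lip(T-\id)\le1/2$, and let $T\Omega$ be $N$-regular. Then
$S(T\Omega,Tp)\le C(S(\Omega,p)+1)$, where $C$ depends only on $N$ and the
$C^2$ norm of $T$.
\end{lemma}

\begin{proof}
(i) By \eqref{phi} the left side is
$\iint_{\mathcal D_s}|1/z+\chi'/\chi|^2dA+O(1)$. The mixed term in the
square integrates to
$2\int_0^\pi\log|\chi(e^{i\theta})/\chi(se^{i\theta})|\,d\theta=O(1)$.

(ii) Assume $\zeta=1$. Up to an additive constant, the argument of
$(\Phi(z)-p)/(z-1)$ has boundary values
$\theta(t)=\arg(\Phi(e^{it})-p)-t/2$, $0<t<2\pi$. By \eqref{phi} and the
Douglas formula for its Dirichlet integral,
\[
S(\Omega,p)+1\asymp1+\int_0^{2\pi}\!\!\int_0^{2\pi}
\frac{|\theta(t)-\theta(s)|^2}{|e^{it}-e^{is}|^2}\,ds\,dt .
\]
Let $\theta_1$ be the corresponding function for $T\Omega$, and let $t_1(t)$
be the bi-Lipschitz change of parameter induced by $T$. With
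$w=\Phi(e^{it})$,
\[
\theta_1(t_1)-\theta(t)=\arg\frac{Tw-Tp}{w-p}-\frac{t_1-t}2+\mathrm{const}.
\]
The function $t_1-t$ is Lipschitz on the circle. The quotient lies in
$\overline{D(1,1/2)}$, and it differs from
$T_w(p)+T_{\bar w}(p)e^{-2i\theta(t)-it}$ by a Lipschitz function of $w$.
Hence
$|\theta_1(t_1(t))-\theta_1(t_1(s))|\le C(|\theta(t)-\theta(s)|+|e^{it}-e^{is}|)$,
and (ii) follows.
\end{proof}

The next lemma uses a second variation formula of the type developed by
Hamano, Maitani and Yamaguchi \cite{HMY}. Put $A_\tau w=w+\tau\bar w$.

\begin{lemma}\label{affine}
Suppose that $\Omega$ and all the domains $A_\tau\Omega$, with $\tau$ in
some disk $V\subset D(0,1/10)$, are $N$-regular. Then
$\sup_{p\in\partial\Omega}S(\Omega,p)<\infty$.
\end{lemma}

\begin{proof}
Fix $p$ and a small $r>0$. For real $\psi$ with $\nabla\psi\in L^2(\Omega)$,
let $l(\psi)$ be the mean of $\psi$ over $\Omega$ minus its mean over
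$\Omega\cap D(p,r)$. Put
\[
E_\tau(\psi)=\frac4{1-|\tau|^2}\iint_\Omega|\psi_{\bar w}-\tau\psi_w|^2dA,
\qquad \mathcal R(\tau)=\max_\psi\,\big(2l(\psi)-E_\tau(\psi)\big).
\]
Thus $E_\tau(\psi)$ is the Dirichlet integral of $\psi\circ A_\tau^{-1}$,
and $\mathcal R$ is real analytic. Let $\psi_\tau$ be the maximizer.

\emph{The size of $\mathcal R$.} For $\tau\in V$ let $\phi_\tau,\chi_\tau$
belong to $(A_\tau\Omega,A_\tau p)$, and use $\phi_\tau$ to transfer
functions to $\Hp$. The function
$\psi^*=\pi^{-1}\log\min(1,\max(r,|z|))$ represents, for the Dirichlet
inner product, the functional $l^*$ given by the mean over the half-circle
$|z|=1$ minus the mean over the half-circle $|z|=r$. By \eqref{phi} and the
Poincar\'e and trace inequalities,
$|l(\psi)-l^*(\psi)|\le C\|\nabla\psi\|_2$. Also
$l(\psi^*)=\pi^{-1}\log(1/r)+O(1)$. Therefore
\begin{equation}\label{Rsize}
\|\nabla(\psi_\tau-\psi^*)\|_2\le C,\qquad
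\mathcal R(\tau)=\pi^{-1}\log(1/r)+O(1)\qquad(\tau\in V).
\end{equation}

\emph{The Laplacian of $\mathcal R$.} Let $Y=\partial_w\psi_0$. Let $\Pi$
be the real orthogonal projection of $L^2(\Omega;\Cc)$ onto
$\mathcal G=\{\psi_w:\psi\text{ real},\ \nabla\psi\in L^2\}$. We have
\[
E_\tau(\psi)=(1+2|\tau|^2+O(|\tau|^3))E_0(\psi)
-8\re\Big(\tau\iint\psi_w^2\,dA\Big).
\]
Writing $\psi=\psi_0+\psi_1$ and maximizing in $\psi_1$, we get
\[
\mathcal R(\tau)=\mathcal R(0)+8\re\Big(\tau\iint Y^2dA\Big)
-8|\tau|^2\|Y\|_2^2+16\|\Pi(\overline{\tau Y})\|_2^2+O(|\tau|^3).
\]
Let $A^2$ be the Bergman space, $\mathcal P$ the projection onto it, and
$\mathcal G_0=\{\psi_w:\psi\in W_0^{1,2}\text{ real}\}$. Then
$L^2=\mathcal G_0\oplus i\mathcal G_0\oplus A^2$ and
$\mathcal G=\mathcal G_0\oplus A^2$. Hence
$\|\Pi\bar Y\|_2^2+\|\Pi(i\bar Y)\|_2^2=\|Y\|_2^2+\|\mathcal P\bar Y\|_2^2$,
and so
\[
\Delta\mathcal R(0)=32\|\mathcal P\bar Y\|_2^2 .
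\]
The Beltrami coefficient of $A_\tau A_{\tau_0}^{-1}$ is
$(\tau-\tau_0)/(1-\bar\tau_0\tau)$. So the same formula holds at any
$\tau_0\in V$, in the domain $A_{\tau_0}\Omega$, with the additional factor
$(1-|\tau_0|^2)^{-2}$.

\emph{A lower bound.} Fix $\tau\in V$ and drop it from the notation. Let
$h\in A^2(\Hp)$. Testing $\mathcal P\bar Y$ against $h$, transferred to the
domain, and using \eqref{Rsize}, we find
\[
\Big|\iint_{\mathcal D_r}\frac{\overline{\phi'}\,h}z\,dA\Big|
\le C(\|\mathcal P\bar Y\|_2+1)\|h\|_2 .
\]
Now
$\overline{\phi'}/z-\overline{\chi'}=\partial_{\bar z}\big(\bar\chi\,(\bar z/z-1)\big)$,
and $|\bar\chi\,(\bar z/z-1)|\le C\im z/|z|$. Moreover
$|h(z)|\le\|h\|_2/\im z$. By Green's formula we may therefore replace
$\overline{\phi'}/z$ by $\overline{\chi'}$ in the last inequality. Take
$h=\chi'\cdot\frac z{z+ir}\cdot\frac i{z+i}$. By \eqref{phi},
$\|h-\chi'1_{\mathcal D_r}\|_2\le C$. It follows that
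\[
\iint_{\mathcal D_r}|\chi_\tau'|^2dA\le C(\Delta\mathcal R(\tau)+1),
\qquad\tau\in V.
\]

Integrate $\Delta\mathcal R$ against a fixed bump function in $V$. By
\eqref{Rsize}, there is $\tau_r$ in its support with
$\Delta\mathcal R(\tau_r)\le C$. Let $r\to0$ along a sequence for which
$\tau_r$ and $\phi_{\tau_r}$ converge. We obtain $\tau\in V$ with
$S(A_\tau\Omega,A_\tau p)\le C$, where $C$ is independent of $p$. Now apply
Lemma~\ref{area}(ii) with $T=A_\tau^{-1}$.
\end{proof}

The following lemma is proved by the method of Semmes \cite{Semmes}. The
facts about $\BMO$ and Carleson measures that we use are in \cite{Garnett}.

\begin{lemma}\label{transplant}
There are absolute constants $\kappa_1,C>0$ with the following property.
Let $\Gamma:\R\to\Cc$ be Lipschitz with $|\Gamma'-1|\le\kappa_1$, and let
$V$ be the domain above $\Gamma$. For each $X\in H^\infty(\Hp)$ there is
$X^*\in H^\infty(V)$ such that
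\[
|X^*\circ\Gamma-X|\le C\|\Gamma'\|_{\BMO}\|X\|_{\BMO}\quad\text{a.e. on }\R .
\]
\end{lemma}

\begin{proof}
Let $\varphi_y$ be a standard mollifier, and put
$h(x+iy)=\varphi_y*\Gamma(x)+iy\,\varphi_y*\Gamma'(x)$. Each first
derivative of $h(z)-z$ has the form $\psi_y*(\Gamma'-1)$ with
$\psi\in C_c^\infty$. For $h_{\bar z}$ the kernel $\psi$ has mean zero.
Thus $h$ is a bi-Lipschitz mapping of $\Hp$ onto $V$, and
$|h_{\bar z}|^2dA/y$ is a Carleson measure of norm at most
$C\|\Gamma'\|_{\BMO}^2$. Likewise $y|X'|^2dA$ has Carleson norm at most
$C\|X\|_{\BMO}^2$.

The function $Y=X\circ h^{-1}$ satisfies
$|Y_{\bar z}|\circ h\le C|X'||h_{\bar z}|$. By the Cauchy--Schwarz
inequality, $|Y_{\bar z}|\,dA$ is a Carleson measure in $V$ of norm at most
$C\|\Gamma'\|_{\BMO}\|X\|_{\BMO}$. For $k$ in the Smirnov class $E^1(V)$,
the nontangential maximal function has $L^1$ norm at most
$C\int_\Gamma|k||dz|$ \cite{Kenig}. So for rational $k=O(z^{-2})$ with poles
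below $\Gamma$,
\[
\Big|\int_\Gamma Yk\,dz\Big|=2\Big|\iint_VkY_{\bar z}\,dA\Big|
\le C\|\Gamma'\|_{\BMO}\|X\|_{\BMO}\int_\Gamma|k||dz| .
\]
The annihilator of these $k$ in $L^\infty(\Gamma)$ is $H^\infty(V)$, so the
Hahn--Banach theorem gives $X^*$.
\end{proof}

The last lemma of this section is a model for a deformation at one scale.
Put
\[
m(t)=\min(|t|,|t|^{-1}),\qquad\sigma(z)=\frac z{(z+i)^3},\qquad
I=\{t\in\R:1\le|t|\le4\},
\]
\[
\|u\|=\int_\R|u|\,m^{1/2}\frac{dt}{t^2},\qquad
\|X\|_*=\|X\|_{\BMO}+|X(i)| .
\]
For $X\in H^\infty(\Hp)$ with $\|X\|_\infty\le1/10$, define $G=G_X$ and
$W_X$ on $\R$ by
\begin{equation}\label{ode}
G'=\frac1{1+\re(\sigma(G)X)},\quad G(0)=0,\qquad
W_X=\Big(\frac1t-\frac1G\Big)'.
\end{equation}
Since $|\sigma(t)|\asymp\min(|t|,t^{-2})$, we have
\begin{equation}\label{Gbounds}
|G'-1|\le C\|X\|_\infty|\sigma|,\qquad|W_X|\le Cm/t^2,\qquad
\|G'\|_{\BMO}\le C\|X\|_* .
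\end{equation}
The last bound holds because $\sigma(G)$ is Lipschitz in the chordal
metric, and hence is a multiplier of $\BMO$.

The part of $W_X$ that is linear in $X$ does not detect the $L^1$ norm of
$u$, so we also use the quadratic part. A related quadratic effect underlies
the example of Liu and Shen \cite{LS}, which shows that boundary values of
q.c.\ harmonic self-mappings of $\Hp$ are not closed under inversion.

\begin{lemma}\label{model}
Given $c_1,C_0>0$ and $0<\kappa\le1/10$, there is $\mu>0$ with the following
property. Let $u$ be real, with $\|u\|\le1$ and $\int_I|u-st|\,dt\ge c_1$
for all $s\in\R$. Then some $X\in H^\infty(\Hp)$ with
$\|X\|_\infty\le\kappa$ satisfies
\[
\int_\R uW_X\,dt\ge C_0\|X\|_*^2+\mu .
\]
\end{lemma}

\begin{proof}
\emph{Expansion of $W_X$.} Write $\langle v\rangle(t)=t^{-1}\int_0^tv$ and
\[
\eta=\|X\|_*,\qquad g=G/t-1,\qquad\psi=\sigma(G)/\sigma(t),\qquad
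a=\re(\sigma X).
\]
We have $\int|X|^2(1+t^2)^{-1}dt\le C\eta^2$. Hence
\[
|\psi-1|\le C|g|\le C\langle|\sigma X|\rangle\le C\eta\,m^{1/2},\qquad
\langle|\sigma X|^2\rangle\le C\eta^2m .
\]
Since $G'=1/(1+\re(\psi\sigma X))$, it follows that
$g=-\langle a\rangle+O(\eta^2m^{1/2})$. Expanding
$t^2W_X=G'(1+g)^{-2}-1$ gives
\begin{equation}\label{expand}
t^2W_X=2\langle a\rangle-a+a^2+\re(\psi_1\sigma X)
+O\big((\eta^2+\|X\|_\infty^3)m^{1/2}\big),
\end{equation}
where $\psi_1=1-\psi+2g\psi$. The functions $\psi_1$ are uniformly Lipschitz
and $|\psi_1|\le C\|X\|_\infty m$. So they lie in a fixed compact subset of
$C(\R\cup\{\infty\})$.

Cauchy's theorem, applied to $z^{-2}\int_0^z\sigma X$, gives
$\int\langle\sigma X\rangle\,dt/t=0$. Integrating by parts, we get
\begin{equation}\label{linear}
\int tW_X\,dt=-\int\frac g{1+g}\frac{dt}t=O(\eta^2),\qquad
\int\big(2\langle\sigma X\rangle-\sigma X\big)\frac{dt}t=0 .
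\end{equation}

\emph{First order.} Suppose the lemma fails. Then there are functions $u_n$
satisfying its hypotheses such that $\int u_nW_X<C_0\|X\|_*^2+1/n$ whenever
$\|X\|_\infty\le\kappa$. Consider the functionals on $H^\infty(\Hp)$
\[
\mathcal L_n(X)=\int u_n\big(2\langle\sigma X\rangle-\sigma X\big)\frac{dt}{t^2}.
\]
By \eqref{expand}, $\re\mathcal L_n(X)\le C\|X\|_\infty^2+1/n$ for these
$X$. Hence $\|\mathcal L_n\|\to0$.

After passing to a subsequence, there is a real measure $\nu$ on
$\R\setminus\{0\}$ with $\int m^{1/2}t^{-2}d|\nu|\le1$ such that
$\int u_nv\,t^{-2}dt\to\int v\,t^{-2}d\nu$ for all continuous $v=O(m)$. The
convergence is uniform on equicontinuous families with $|v|\le Cm$. Choose
$\sigma X=(z^2/(z-\lambda)^2)'$ with $\im\lambda<0$. This gives
$\int(t-\lambda)^{-3}d\nu=0$, and by conjugation the same holds for
$\im\lambda>0$. So $\nu''=0$ on $\R$ as a distribution, and integrability at
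$0$ forces $d\nu=st\,dt$ for some real $s$.

Put $v_n=u_n-st$. Then $\|v_n\|\le2$, the $v_n$ tend to $0$ in the weak
sense above, and by \eqref{linear} they define the same functionals
$\mathcal L_n$. We claim that
\begin{equation}\label{weak}
\sup_{\|X\|_\infty\le1}\Big|\int v_n\,h\,\sigma X\,\frac{dt}{t^2}\Big|
\longrightarrow0,
\end{equation}
uniformly for $h$ in compact subsets of $C(\R\cup\{\infty\})$. For $h=1$
this follows from $\|\mathcal L_n\|\to0$, because the functions
$\langle\sigma X\rangle$ are equicontinuous and $O(m)$. For
$h=1/(t-\lambda)$ with $\im\lambda<0$, we have $hX\in H^\infty$. For
$\im\lambda>0$, write $hX=(X-X(\lambda))h+X(\lambda)h$, where the first term
is in $H^\infty$. These functions $h$ span a dense subspace, which proves
\eqref{weak}.

\emph{Second order.} Let $b_n=1_I\operatorname{sign}v_n$. Let $B_n$ be
analytic in $\Hp$, with real part the Poisson integral of $b_n$ and with
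$B_n(i)$ real. For small $\varepsilon>0$ put
$X_n=\varepsilon^2(e^{\varepsilon B_n}-1)$. Then
$\|X_n\|_\infty\le4\varepsilon^2\le\kappa$. Also
$\|X_n\|_*\le C\varepsilon^3$, since $\|B_n\|_{\BMO}\le C$ and the
exponential is Lipschitz in the strip $|\re z|\le1$. For $X=X_n$,
\[
2a^2=\re(\sigma^2X_n^2)-2\varepsilon^2\re(\bar\sigma\cdot\sigma X_n)
+\varepsilon^4|\sigma|^2(e^{2\varepsilon b_n}-1).
\]
On $I$ we have $v_n(e^{2\varepsilon b_n}-1)\ge\varepsilon|v_n|$. Combining
\eqref{expand}, \eqref{linear} and \eqref{weak}, we obtain
\[
\liminf_{n\to\infty}\Big(\int u_nW_{X_n}\,dt-C_0\|X_n\|_*^2\Big)
\ge cc_1\varepsilon^5-C(1+C_0)\varepsilon^6 .
\]
For small $\varepsilon$ this is positive, a contradiction.
\end{proof}

\section{The proof of the main theorem}

We use the following standard facts \cite{GH}. If $\gamma$ is a
quasicircle, $p\in\gamma$ and $r\le\diam\gamma$, then each side of $\gamma$
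contains a disk of radius $cr$ lying in $D(p,r)$. A quasidisk is
quasiconvex. A $K$-q.c.\ mapping $f$ of $\U$ onto a bounded quasidisk
$\Omega$ is quasisymmetric on $\overline\U$, with modulus depending only on
$K$, $\Omega$ and $f(0)$. We also use Manojlovi\'c's theorem \cite{Man}: a
$K$-q.c.\ harmonic mapping $f$ of $D$ onto $D'$ satisfies
$|\nabla f(z)|\asymp\dist(f(z),\partial D')/\dist(z,\partial D)$, with
constants depending only on $K$.

Sufficiency rests on the following pointwise estimate. The cutoff functions
in its proof are related to the description of half-plane capacity by
Whitney squares in \cite{RoW}.

\begin{lemma}\label{suff}
Let $\gamma$ be a quasicircle, and let $f$ be a quasisymmetric embedding of
$\overline{D_8^+}$ with $f([-8,8])\subset\gamma$. Suppose that $f$ is
harmonic and $K$-q.c.\ in $D_8^+$ and that $f(D_8^+)\cap\gamma=\emptyset$.
Put $p=f(0)$. Then
\[
\big|\log|\nabla f(ir)|\big|\le C\Big(1+\int_0^1\beta(p,s)\frac{ds}s\Big),
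\qquad0<r\le1,
\]
where $C$ depends only on $K$, $\gamma$, the modulus of quasisymmetry, and a
bound for $|\log|f(i)-p||$.
\end{lemma}

\begin{proof}
Let $\rho(r)=|f(ir)-p|$. By quasisymmetry and Manojlovi\'c's theorem,
$|\nabla f(ir)|\asymp\rho(r)/r$. Moreover there is $\Lambda\ge8$ such that
$f(D_{4r}^+)\subset D(p,\Lambda\rho(r)/8)$. Put
$\beta_r=\beta(p,\Lambda\rho(r))$. Call $r$ \emph{flat} if
$\Lambda\rho(r)\le\min(1/2,\diam\gamma)$ and $\beta_r$ is less than a small
constant, fixed below. For flat $r$, let $\nu$ be a unit normal to an
optimal line, and put $y(w)=\re(\bar\nu(w-p))$. We claim that, for one of
the two choices of $\nu$,
\begin{gather}
y(f(z))\ge\dist(f(z),\gamma)-C\beta_r^{1/2}\rho(r),\qquad z\in D_{4r}^+,
\label{side}\\
\int_{-r}^r|y(f(t))|\,dt\le C\beta_r\,r\rho(r).\label{L1}
\end{gather}

To prove this, rescale so that $r=\rho(r)=1$, and write $\beta=\beta_r$. If
$q\in\gamma\cap D(p,\Lambda/2)$, then the disk $D_q=D(q,|y(q)|/2)$ contains
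an arc of $\gamma$ of length at least $|y(q)|/2$. Hence
\begin{equation}\label{Dq}
\int_{\gamma\cap D_q}|y|\,d\mathcal H^1\ge y(q)^2/4 .
\end{equation}
In particular $\gamma\cap D(p,\Lambda/2)$ lies in the strip
$|y|\le2\Lambda\beta^{1/2}$. For small $\beta$, the two components of
$D(p,\Lambda/2)$ minus this strip lie on different sides of $\gamma$, since
each side contains a disk of definite size. This gives \eqref{side}.

For $j=1,4$ put
\[
g_j(w)=\sup\{(|y(q)|-2|w-q|)_+:q\in f([-j,j])\}.
\]
These functions are $2$-Lipschitz and at most $C\beta^{1/2}$, and
$g_j\ge|y|$ on $f([-j,j])$. By \eqref{Dq} and the Vitali covering lemma, the
set $\{g_j>0\}$ has area at most $C\beta$. The function
$\psi=\max(-g_4,\min(y,g_4))$ equals $y$ on $f([-4,4])$. Let $v=y\circ f$,
and let $v_1$ be the harmonic function in $D_4^+$ with the boundary values
of $\psi\circ f$. Since $|\nabla f|^2\le KJ_f$,
\[
\|\nabla v_1\|_2^2\le\|\nabla(\psi\circ f)\|_2^2\le C\beta,\qquad
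\|\nabla(g_1\circ f)\|_2^2\le C\beta,\qquad
\iint|\nabla(g_1\circ f)||\nabla v|\,dA\le C\beta .
\]
The harmonic function $v_0=v-v_1$ vanishes on $[-4,4]$. By \eqref{side},
$v_0\ge-C\beta^{1/2}$ and $v_0(i)\ge c$. Add to $v_0$ the harmonic measure
of the semicircle, multiplied by $C\beta^{1/2}$, and apply the Harnack
inequality and Hopf's lemma. For small $\beta$ this shows that the inner
normal derivative satisfies $\partial_nv_0\ge c$ on $[-2,2]$. By
quasisymmetry, $g_1\circ f$ vanishes for $|z|\ge2$. Green's formula now
gives
\[
c\int_{-1}^1|v|\,dt\le\int_{-2}^2(g_1\circ f)\,\partial_nv_0\,dt
=-\iint_{D_4^+}\nabla(g_1\circ f)\cdot\nabla(v-v_1)\,dA\le C\beta .
\]
This proves \eqref{L1}.

Next put
$P(r)=r^{-1}\int_0^\pi(f(re^{i\theta})-p)\sin\theta\,d\theta$, so that
$|P(r)|\le C\rho(r)/r$. Green's formula for $f-p$ and $\im z$ in $D_r^+$
gives
\begin{equation}\label{carleman}
P'(r)=-r^{-3}\int_{-r}^r(f(t)-p)\,dt .
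\end{equation}
Let $r_k=2^{-k}$ and $\beta_k=\beta_{r_k}$. For flat $r_k$, with normal
$\nu_k$, put $P_k=\re(\bar\nu_kP(r_k))$. By \eqref{side},
$P_k\asymp\rho(r_k)/r_k$.

Suppose that $r_k$ and $r_{k+1}$ are both flat. Compare the two lines on an
arc of $\gamma$ that crosses the annulus
$\rho(r_{k+1})/2<|w-p|<\rho(r_{k+1})$, and compare their orientations by
using \eqref{side} at $ir_{k+1}$. This gives
$|\nu_k-\nu_{k+1}|\le C(\beta_k+\beta_{k+1})$. Together with \eqref{L1} and
\eqref{carleman}, it yields
\[
|\log P_{k+1}-\log P_k|\le C(\beta_k+\beta_{k+1}).
\]
By quasisymmetry, $\rho(r_{k+1})\asymp\rho(r_k)$, and each dyadic interval
contains a bounded number of the values $\rho(r_k)$. So both the sum of
$\beta_k$ over the flat scales and the number of non-flat scales are at most
$C(1+\int_0^1\beta(p,s)\,ds/s)$. Along each run of flat scales we sum the
last inequality. At each other step, $\log(\rho(r_k)/r_k)$ changes by a
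bounded amount. The lemma follows.
\end{proof}

\begin{proof}[\bf Proof that (c) implies (a) and the estimate]
Apply Lemma~\ref{suff} to $f(\zeta\frac{i-z}{i+z})$ for each $|\zeta|=1$. We
get $|\nabla f|\asymp1$ in $\U$, with constants depending only on $K$,
$\Omega$ and $f(0)$. Hence $f$ is Lipschitz. Since $f$ is $K$-q.c.,
$|\nabla f^{-1}|$ is bounded too. As $\Omega$ is quasiconvex, $f^{-1}$ is
Lipschitz.
\end{proof}

Clearly (a) implies (b).

\begin{proof}[\bf Proof that (b) implies (c)]
By (b) the Riemann mapping of $\Omega$ is bi-Lipschitz. So $\gamma$ is a
chord-arc curve, and in particular a quasicircle. We must prove \eqref{B}.

\smallskip
\emph{Step 1. Uniform bounds.}
Fix $0<q\le1/100$ with $(1+q)/(1-q)\le K$. Let $\mathcal F_0$ be the set of
mappings $T:\Cc\to\Cc$ such that $\Lip(T-\id)<q$ and $T^{-1}$ is harmonic
near $T(\overline\Omega)$. Let $\mathcal F$ be the closure of their
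restrictions in $C(\overline\Omega)$.

If $T\in\mathcal F$, then $T^{-1}$ is bi-Lipschitz, harmonic and $K$-q.c.\
in $T\Omega$. Composing it with the Riemann mapping of $T\Omega$ and using
(b), we see that $T\Omega$ is $N$-regular for some $N$. For fixed $N$, this
is a closed condition on $T$. Apply Baire's theorem to $\mathcal F$, and
also to the family $A_\tau$, $|\tau|\le q/2$. We obtain $N$,
$T_0\in\mathcal F_0$ and $\varepsilon_0>0$ with the following two
properties. The hypothesis of Lemma~\ref{affine} holds. The domain $T\Omega$
is $N$-regular whenever $T\in\mathcal F_0$ and $|T-T_0|<\varepsilon_0$ on
$\overline\Omega$.

The mapping $T_0$ is smooth near $\overline\Omega$. By Lemmas~\ref{affine}
and \ref{area}(ii),
\begin{equation}\label{Sbound}
S(\Omega,p)+S(T_0\Omega,T_0p)\le C,\qquad p\in\gamma .
\end{equation}

Fix $p\in\gamma$ and translate so that $p=0$. No constant below depends on
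$p$. Put $A=DT_0(0)$ and $\varpi(w)=\det A/|Aw|^2$. Suppose that
$T=T_0\circ T_1\in\mathcal F_0$, that $|T-T_0|<\varepsilon_0$ on
$\overline\Omega$, that $T_1\overline\Omega$ lies in a fixed neighborhood of
$\overline\Omega$ where $T_0$ is smooth, and that $T_1(w)=w+O(|w|^2)$ at
$0$. We claim that
\begin{equation}\label{loss}
\iint(1_\Omega-1_{T_1\Omega})\,\varpi\,dA\le C .
\end{equation}
The integral converges absolutely, since $\gamma$ is chord-arc. By
Lemma~\ref{area}(i), the integral in that lemma is at least
$\pi\log(1/s)-C$ for $T\Omega$. By \eqref{Sbound}, it is at most
$\pi\log(1/s)+C$ for $T_0\Omega$. Subtract, let $s\to0$, and change
variables by $T_0$. Since $J_{T_0}/|T_0-T_0(0)|^2=\varpi+O(1/|w|)$, we get
\eqref{loss}.

We shall construct $T_1$ for which the left side of \eqref{loss} dominates a
sum of beta numbers. The parameters are chosen in the order
$c_0,C_0,\kappa,R,\delta,L,k_0$. Here $c_0,\kappa,\delta$ are small and the
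others are large. Constants $C$ do not depend on $\kappa,R,\delta,L,k_0$,
while $C_R$ may depend on $R$. We write $o(1)$ for a quantity that tends to
$0$ as $\delta\to0$ with $R$ fixed, provided that $L$ and $k_0$ are large
enough in terms of $R$ and $\delta$.

\smallskip
\emph{Step 2. Selection of scales.}
Let $\phi,\chi$ belong to $(\Omega,0)$, and let $r_k=2^{-k}$, $k\ge0$. Put
\[
a_k=\min_{|e|=1}\int_{r_kI}|\im(\bar e\phi(t))|\frac{dt}{t^2},\qquad
b_k=2^{-k/2}+\sum_{j\ge0}2^{-|j-k|/2}a_j,
\]
and let $e_k$ be a minimizer. Clearly $a_k\le C$. The sets $r_kI$ and
$r_{k+1}I$ overlap, so $|\im(\bar e_ke_{k+1})|\le C(a_k+a_{k+1})$. Summing
over the intermediate scales gives
\begin{equation}\label{bk}
|\im(\bar e_ke_j)|\le C2^{|j-k|/2}b_k,\qquad
\int_\R|\im(\bar e_k\phi(t))|\,m(t/r_k)^{1/2}\frac{dt}{t^2}\le Cb_k .
\end{equation}
The second inequality shows that $\beta(0,r)\le Cb_k$ for
$r_{k+1}\le r\le r_k$. Also
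\begin{equation}\label{ab}
\sum_{k\le n}b_k\le C'\sum_{k\le n}a_k+C' .
\end{equation}
So it suffices to bound $\sum_{k\le n}a_k$ independently of $n$ and $p$. Fix
$c_0=1/(2C')$.

Let $R_1=C_*R$, where the constant $C_*\ge8$ is fixed in Step 3. For
$k\ge k_0$, let $\alpha_k$ be the mean of $\chi$ over the half-circle of
radius $R_1r_k$, and put
\[
d_k=r_k^{-2}\iint_{D^+_{R_1r_k}}|\phi'-\alpha_k|^2dA .
\]
We have $\phi'=\chi+z\chi'$. The Poincar\'e inequality on half-circles and
Hardy's inequality in the radial variable give
$d_k\le Cr_k^{-2}\iint_{D^+_{R_1r_k}}|z\chi'|^2dA$. By \eqref{Sbound},
\begin{equation}\label{dk}
\sum_{k\ge k_0}d_k\le C_R .
\end{equation}
Call $k\ge k_0$ \emph{good} if $a_k\ge c_0b_k$ and $d_k\le\delta^4a_k$. Let
$J$ be any finite set of good indices with mutual distances at least $L$.

For $k\in J$ we have $|\alpha_k|\asymp1$. Choose the sign of $e_k$ so that
$\re(\bar e_k\alpha_k)\ge0$, and put
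\[
\rho_k=r_k|\alpha_k|,\qquad\phi_k(z)=\frac{\phi(r_kz)}{\rho_ke_k},\qquad
u_k=\im\phi_k|_\R,\qquad\omega_k=\frac{\alpha_k}{|\alpha_k|e_k}.
\]
We call $\xi=w/(\rho_ke_k)$ the \emph{$k$-th coordinate}. The functions
$\phi_k$ are uniformly Lipschitz, and
$\iint_{D^+_{R_1}}|\phi_k'-\omega_k|^2dA\le C\delta^4a_k$. Hence
$\phi_k(z)=\omega_kz+o(1)$ in $D_{R_1}^+$. The minimality of $e_k$ then
gives $a_k=o(1)$ and $\omega_k=1+o(1)$.

By \eqref{bk}, $\|u_k\|\le C_3b_k$ for a constant $C_3$. Moreover
\[
\int_I|u_k-st|\,dt\ge ca_k\qquad\text{for all }s\in\R .
\]
For $|s|\ge Ca_k$ this is clear. For $|s|\le Ca_k$ it follows from the
minimality of $e_k$, because on $I$ we have
$u_k-st=\im((1-is)\phi_k)+o(1)a_k$. So Lemma~\ref{model} applies to
$u_k/(C_3b_k)$, with $c_1=cc_0/C_3$. It gives $X_k$ with
$\|X_k\|_\infty\le\kappa$ and
\begin{equation}\label{gain}
\int u_kW_{X_k}\,dt\ge C_3b_k(C_0\eta_k^2+\mu),\qquad\eta_k=\|X_k\|_* .
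\end{equation}
Here $\mu$ does not depend on $R,\delta,L,k_0$. Write $G_k=G_{X_k}$.

\smallskip
\emph{Step 3. A nearly straight curve outside $\Omega$.}
Fix $k\in J$ and work in the $k$-th coordinate. Let
$\mathcal B=\{z\in D^+_{R_1/2}:|\phi_k'(z)-\omega_k|>\delta\}$, and put
\[
M_0(t)=\sup_{x+iy\in\mathcal B}(2y-\delta|t-x|)_+,\qquad
M(t)=\max\big(M_0(t),\ \delta(R^{-1}-|t|),\ \delta a_k\big),
\]
with $M_0=0$ if $\mathcal B$ is empty. For $z=x+iy\in\mathcal B$,
subharmonicity gives
$\delta^2y^2\le C\iint_{D(z,y/2)}|\phi_k'-\omega_k|^2dA$. Therefore
$M_0\le C\delta$, and
\[
M_0(t)\le C\delta^{-2}\iint_{D^+_{R_1}}|\phi_k'-\omega_k|^2\,
1_{\{|t-x|\le Cy/\delta\}}\frac{dx\,dy}y .
\]
Integrating in $t$ gives $\int M_0\le C\delta a_k$. Thus $M$ is
$\delta$-Lipschitz, $0<M\le C\delta$, and
\begin{equation}\label{Mint}
\int_{1/R\le|t|\le R}M\,dt\le C_R\,\delta a_k .
\end{equation}

On and above the graph of $M$ in $D^+_{R_1/2}$ we have $\phi_k'=1+o(1)$. Put
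\[
\Gamma_k(t)=\phi_k(t+iM(t))-i(2\Lip\phi_k+1)M(t),\qquad|t|\le R_1/4 .
\]
Then $\Gamma_k'=1+o(1)$, $\Gamma_k(t)=t+o(1)$ and $|\Gamma_k-\phi_k|\le CM$.
Let $x+iy\in\overline{D^+_{R_1/4}}$. Considering separately $y\le M(x)$ and
$y>M(x)$, we see that $\xi'=\phi_k(x+iy)-\Gamma_k(x)$ satisfies
$\im\xi'\ge|\re\xi'|+M(x)$. So $\phi_k(x+iy)$ lies strictly above
$\Gamma_k$. Taking $x+iy=0$ also gives
\begin{equation}\label{away}
|\Gamma_k(t)|\ge c(|t|+\delta/R).
\end{equation}
Choose $C_*$ so large that every point of $\overline\Omega$ in the square
$Q=[-R,R]^2$ lies in $\phi_k(\overline{D^+_{R_1/4}})$. Let $E_k$ be the part
of $Q$ on or below $\Gamma_k$. It is a Lipschitz box, disjoint from
$\overline\Omega$.

\smallskip
\emph{Step 4. The deformation.}
We look for $T=T_0\circ T_1$ with
\[
T_1(w)=w+\sum_{k\in J}\rho_ke_k\,\Theta_k\Big(\frac w{\rho_ke_k}\Big),
\]
where the $\Theta_k$ are real Lipschitz functions on $\Cc$ satisfying
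\begin{equation}\label{K1}
|\Theta_k(\xi)|\le C_1\kappa|\xi|\,m(|\xi|),\qquad
|\nabla\Theta_k(\xi)|\le C_1\kappa\,m(|\xi|).
\end{equation}
Then $\Lip(T_1-\id)\le CC_1\kappa$ and $|T_1-\id|\le CC_1\kappa2^{-k_0}$. So
for small $\kappa$ and large $k_0$, all the conditions preceding
\eqref{loss} hold, except possibly the harmonicity of $T^{-1}$. Put
\[
\widehat T_k(\xi)=\frac{T(\rho_ke_k\xi)-T(0)}{\rho_kAe_k},\qquad
\text{so that }\Lip(\widehat T_k-\id)\le3q .
\]
We have
\[
T^{-1}=T_0^{-1}-\sum_{k\in J}\rho_ke_k\,
\Theta_k\big(T^{-1}/(\rho_ke_k)\big).
\]
Hence $T\in\mathcal F_0$ as soon as
\begin{equation}\label{harm}
\Theta_k\circ\widehat T_k^{-1}\text{ is harmonic in }
\Cc\setminus\widehat T_k(E_k)\text{ for every }k\in J .
\end{equation}

Let $|t|\le2R$ and use the $k$-th coordinate. By \eqref{away} and
\eqref{K1}, the terms of $T_1$ with index different from $k$ are $o(1)$ near
$\Gamma_k(t)$, and so are their gradients. On the relevant set we also have
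$DT_0=A+o(1)$. So there is a number $\delta_1=o(1)$ such that, for all
tuples satisfying \eqref{K1},
\begin{equation}\label{delta1}
|\widehat T_k(\Gamma_k(0))|
+|(\widehat T_k\circ\Gamma_k)'-1-(\Theta_k\circ\Gamma_k)'|\le\delta_1 .
\end{equation}
Let $\mathcal K$ be the set of tuples $(\Theta_k)_{k\in J}$ that satisfy
\eqref{K1} and
\begin{equation}\label{K2}
|(\Theta_k\circ\Gamma_k)'-(G_k'-1)|\le\lambda_km+\delta_1
\quad\text{a.e. on }[-2R,2R],
\end{equation}
where $\lambda_k=C_2(\eta_k^2+1/R)$. The constants $C_1$ and $C_2$ are fixed
below. The set $\mathcal K$ is convex, and it is compact for locally uniform
convergence.

We shall use the following extension principle. Suppose that a function
$\Theta$ on a closed set satisfies $|\Theta(\xi)|\le C\kappa|\xi|m(|\xi|)$,
and that $|\Theta(\xi)-\Theta(\xi')|\le C\kappa m(|\xi|)|\xi-\xi'|$ whenever
$|\xi-\xi'|\le c|\xi|$. Then, for suitable $C_1$, it extends to $\Cc$ so as
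to satisfy \eqref{K1}. To see this, extend it on dyadic annuli by McShane's
formula and use a partition of unity. By \eqref{Gbounds} and \eqref{away},
the principle applies to the function $\Gamma_k(t)\mapsto G_k(t)-t$,
$|t|\le2R$. Thus $\mathcal K\ne\emptyset$.

\smallskip
\emph{Claim. Let $T$ be formed from a tuple in $\mathcal K$. Then there is
$(\widetilde\Theta_k)\in\mathcal K$ such that each
$\widetilde\Theta_k\circ\widehat T_k^{-1}$ is harmonic off
$\widehat T_k(E_k)$.}

\smallskip
Fix $k$ and drop the index. Let $\Gamma^*=\widehat T\circ\Gamma$ on
$[-2R,2R]$, and continue it to $\R$ by setting $(\Gamma^*)'=G'$. By
\eqref{delta1} and \eqref{K2},
\begin{equation}\label{close}
|(\Gamma^*)'-G'|\le\lambda m+2\delta_1,\qquad
|\Gamma^*-G|\le\lambda|t|+2\delta_1(1+|t|).
\end{equation}
By \eqref{Gbounds}, $|(\Gamma^*)'-1|\le\kappa_1$ and
$\|(\Gamma^*)'\|_{\BMO}\le C(\eta+\lambda+\delta_1)$.
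Lemma~\ref{transplant} gives a bounded analytic function $X^*$ above
$\Gamma^*$ with
\begin{equation}\label{Xstar}
|X^*\circ\Gamma^*-X|\le C\eta(\eta+\lambda+\delta_1).
\end{equation}
Since $\eta\le C\kappa$, we have $|X^*|\le C\kappa$.

We now localize the singularities of $X^*$ by Vitushkin's operator. Extend
$X^*$ by $0$ below $\Gamma^*$. Let $\vartheta$ be a smooth function
supported in $D(0,R/2)$, equal to $1$ in $D(0,R/4)$, with
$|\nabla\vartheta|\le C/R$. Let $h=\frac1{\pi z}*(X^*\vartheta_{\bar z})$,
and put $X^{**}=\vartheta X^*-h+h(0)$. This function is analytic off
$\widehat T(E)$ and bounded by $C\kappa$. By Schwarz's lemma,
\begin{equation}\label{loc}
|X^{**}-X^*|\le C\kappa|z|/R\qquad\text{in }D(0,R/4).
\end{equation}

The set $\widehat T(E)$ is a closed Jordan region that contains $D(-i,1/2)$
and does not contain $0$. Also $\sigma X^{**}=O(z^{-2})$ at infinity. So
$F(z)=\re\int_0^z\sigma X^{**}d\zeta$ is single-valued and harmonic off
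$\widehat T(E)$. It satisfies
\[
|\nabla F|\le C\kappa\min(|z|,|z|^{-2}),\qquad|F|\le C\kappa\min(|z|^2,1).
\]
Put $\widetilde\Theta=-F\circ\widehat T$ outside $E$. Since $E$ is a
Lipschitz box, the extension principle applies. We fix $C_1$ so that the
extension satisfies \eqref{K1}.

It remains to check \eqref{K2}. For $R/8\le|t|\le2R$, both
$(\widetilde\Theta\circ\Gamma)'$ and $G'-1$ are at most
$C\kappa t^{-2}\le C\kappa m/R$ in modulus. For almost every $|t|\le R/8$,
\[
(\widetilde\Theta\circ\Gamma)'
=-\re\big(\sigma(\Gamma^*)X^{**}(\Gamma^*)(\Gamma^*)'\big),\qquad
G'-1=-\re\big(\sigma(G)XG'\big),
\]
where the second identity is \eqref{ode}. By \eqref{close},
$|\sigma(\Gamma^*)-\sigma(G)|\le C(\lambda m+\delta_1)$. Combining this with
\eqref{close}, \eqref{Xstar} and \eqref{loc}, we get on all of $[-2R,2R]$
\[
|(\widetilde\Theta\circ\Gamma)'-(G'-1)|
\le C''(\eta^2+\kappa\lambda+\kappa/R)\,m+C''\kappa\delta_1 ,
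\]
where $C''$ is independent of $C_1$ and $C_2$. Take $C_2=2C''$ and
$\kappa\le1/(2C'')$. Then \eqref{K2} holds, and the claim is proved.

\smallskip
Assign to each tuple in $\mathcal K$ the set of all tuples
$(\widetilde\Theta_k)$ as in the claim. This set is non-empty and convex.
The correspondence has closed graph, because locally uniform limits of
harmonic functions are harmonic. An upper semicontinuous correspondence with
non-empty compact convex values on a compact convex subset of a locally
convex space has a fixed point \cite{Fan}. So there is a tuple in
$\mathcal K$ satisfying \eqref{harm}. The corresponding $T_1$ satisfies
\eqref{loss}.

\smallskip
\emph{Step 5. The loss of area.}
We introduce the terms of $T_1$ one at a time. For $k\in J$ and
$0\le s\le1$, let $T^{k,s}$ be the identity plus the terms with index $j<k$
plus $s$ times the $k$-th term. The left side of \eqref{loss} is then
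$\sum_{k\in J}\Delta_k$, where
\[
\Delta_k=\iint(1_{T^{k,0}\Omega}-1_{T^{k,1}\Omega})\,\varpi\,dA .
\]
Fix $k$ and write everything in the $k$-th coordinate. As $s$ varies, points
move horizontally with velocity $\Theta_k$, so $y=\im T^{k,s}$ does not
depend on $s$. Put
\[
Z(\xi)=\Theta_k(\xi)\int_0^1\varpi\big(e_kT^{k,s}(\xi)\big)\,ds .
\]
By \eqref{K1}, $Z$ is bounded and $|\nabla Z|\le Cm(|\xi|)/|\xi|^2$. The
change of weighted area is the flux through the moving boundary. Thus, by
Stokes' theorem and an integration by parts,
\[
\Delta_k=-\oint_\gamma Z\,dy=\oint_\gamma y\,dZ .
\]
The singularity at $0$ does not contribute, since $Z$ is bounded and
$y(0)=0$.

By \eqref{K1} and \eqref{bk},
\[
|y-\im\xi|\le Cb_k\sum_{j\in J\setminus\{k\}}
2^{|j-k|/2}\,|\xi|\,m(2^{j-k}|\xi|).
\]
Since $\gamma$ is chord-arc, replacing $y$ by $\im\xi$ changes the integral
by at most $Cb_k\sum_{n\ge L}(1+n)2^{-n/2}=o(1)b_k$. Hence
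\[
\Delta_k=\int_\R u_k\,(Z\circ\phi_k)'\,dt+o(1)b_k .
\]

Let $\vartheta$ now be a $C_R$-Lipschitz function with $0\le\vartheta\le1$,
supported in $1/R\le|t|\le R$ and equal to $1$ for $2/R\le|t|\le R/2$. For
$|t|\le2^k$ we have $|(Z\circ\phi_k)'|\le Cm/t^2$. The range $|t|>2^k$
contributes at most $C2^{-k}=o(1)b_k$ to the integral. So inserting the
factor $\vartheta$ causes an error of at most $(CR^{-1/2}+o(1))b_k$. Next,
integration by parts and \eqref{Mint} give
\[
\Big|\int\vartheta u_k\,(Z\circ\phi_k-Z\circ\Gamma_k)'\,dt\Big|
\le C_R\int_{1/R\le|t|\le R}M\,dt=o(1)b_k .
\]

Put $\theta=\Theta_k\circ\Gamma_k$. On the support of $\vartheta$, the
function $T^{k,s}\circ\Gamma_k$ and its derivative differ by $o(1)$ from
$t+s\theta$ and its derivative. We have $\varpi(e_kx)=\varpi(e_k)/x^2$ for
real $x$, and $\int_0^1\theta(t+s\theta)^{-2}ds=1/t-1/(t+\theta)$. Therefore
\[
(Z\circ\Gamma_k)'=\varpi(e_k)\Big(\frac{1+\theta'}{(t+\theta)^2}
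-\frac1{t^2}\Big)+o(1)
=\varpi(e_k)W_{X_k}+O\Big(\frac{\lambda_km^{1/2}}{t^2}\Big)+o(1).
\]
The second equality follows from \eqref{K2}, $\theta(0)=o(1)$ and
$\langle m\rangle\le Cm^{1/2}$. Finally, by \eqref{Gbounds}, removing the
factor $\vartheta$ again causes an error of at most $CR^{-1/2}b_k$.
Altogether,
\[
\Delta_k\ge\varpi(e_k)\int u_kW_{X_k}\,dt
-C_4(\eta_k^2+R^{-1/2})b_k-o(1)b_k ,
\]
where $C_4$ does not depend on $C_0$ or on the later parameters.

We have $\varpi(e_k)\ge1/2$. Take $C_0=2C_4/C_3$, and then fix $\kappa$ as
in Step 4. This determines $\mu$. By \eqref{gain}, we can now choose $R$,
and after it $\delta$, $L$ and $k_0$, so that $\Delta_k\ge C_3\mu b_k/4$ for
all $k\in J$. Then \eqref{loss} gives
\[
\sum_{k\in J}b_k\le C/\mu .
\]

Apply this to the good indices $k\le n$ in each residue class modulo $L$.
Since $a_k\le b_k$, we obtain
\[
\sum_{k\le n}a_k\le Ck_0+c_0\sum_{k\le n}b_k
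+\delta^{-4}\sum_{k\ge k_0}d_k+CL/\mu .
\]
By \eqref{ab}, \eqref{dk} and the choice of $c_0$, the sum
$\sum_{k\le n}a_k$ is bounded independently of $n$ and $p$. This proves
\eqref{B} and completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} Bo\v zin, V.; Mateljevi\'c, M. \emph{Quasiconformal and HQC
mappings between Lyapunov Jordan domains}, Ann. Sc. Norm. Super. Pisa Cl.
Sci. (5) \textbf{21} (2020), 107--132.

\bibitem{DS} David, G.; Semmes, S. \emph{Singular integrals and rectifiable
sets in $\R^n$}, Ast\'erisque \textbf{193} (1991).

\bibitem{Fan} Fan, K. \emph{Fixed-point and minimax theorems in locally
convex topological linear spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{38}
(1952), 121--126.

\bibitem{Garnett} Garnett, J. B. \emph{Bounded analytic functions}, Academic
Press, 1981.

\bibitem{GH} Gehring, F. W.; Hag, K. \emph{The ubiquitous quasidisk}, Amer.
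Math. Soc., 2012.

\bibitem{HMY} Hamano, S.; Maitani, F.; Yamaguchi, H. \emph{Variation
formulas for principal functions, II: Applications to variation for harmonic
spans}, Nagoya Math. J. \textbf{204} (2011), 19--56.

\bibitem{Jones} Jones, P. W. \emph{Rectifiable sets and the traveling
salesman problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem{K04} Kalaj, D. \emph{Quasiconformal harmonic functions between
convex domains}, Publ. Inst. Math. \textbf{76}(90) (2004), 3--20.

\bibitem{K08} Kalaj, D. \emph{Quasiconformal harmonic mapping between Jordan
domains}, Math. Z. \textbf{260} (2008), 237--252.

\bibitem{K09} Kalaj, D. \emph{Lipschitz spaces and harmonic mappings}, Ann.
Acad. Sci. Fenn. Math. \textbf{34} (2009); arXiv:0901.3925.

\bibitem{K11} Kalaj, D. \emph{Harmonic mappings and distance function}, Ann.
Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011), 669--681.

\bibitem{K15} Kalaj, D. \emph{Quasiconformal harmonic mappings between
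Dini-smooth Jordan domains}, Pacific J. Math. \textbf{276} (2015);
arXiv:1407.1367.

\bibitem{KZ} Kalaj, D.; Zhong, D. \emph{Local and global invertibility of
pluriharmonic mappings}, arXiv:2608.11948.

\bibitem{Kenig} Kenig, C. E. \emph{Weighted $H^p$ spaces on Lipschitz
domains}, Amer. J. Math. \textbf{102} (1980), 129--163.

\bibitem{Lewy} Lewy, H. \emph{On the non-vanishing of the Jacobian in
certain one-to-one mappings}, Bull. Amer. Math. Soc. \textbf{42} (1936),
689--692.

\bibitem{LXZ} Lian, Y.; Xu, W.; Zhang, K. \emph{Boundary Lipschitz
regularity and the Hopf lemma on Reifenberg domains for fully nonlinear
elliptic equations}, arXiv:1912.11958.

\bibitem{LS} Liu, T.; Shen, Y. \emph{Harmonic quasiconformal mappings in the
BMO-Teichm\"uller space}, arXiv:2611.00860.

\bibitem{Man} Manojlovi\'c, V. \emph{Bi-Lipschicity of quasiconformal
harmonic mappings in the plane}, Filomat \textbf{23} (2009), 85--89.

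\bibitem{Martio} Martio, O. \emph{On harmonic quasiconformal mappings}, Ann.
Acad. Sci. Fenn. Ser. A I \textbf{425} (1968), 3--10.

\bibitem{Pav} Pavlovi\'c, M. \emph{Boundary correspondence under harmonic
quasiconformal homeomorphisms of the unit disk}, Ann. Acad. Sci. Fenn. Math.
\textbf{27} (2002), 365--372.

\bibitem{RW} Rodin, B.; Warschawski, S. E. \emph{Extremal length and
univalent functions I. The angular derivative}, Math. Z. \textbf{153}
(1977), 1--17.

\bibitem{RoW} Rohde, S.; Wong, C. \emph{Half-plane capacity and conformal
radius}, Proc. Amer. Math. Soc. \textbf{142} (2014), 931--938.

\bibitem{Semmes} Semmes, S. \emph{Quasiconformal mappings and chord-arc
curves}, Trans. Amer. Math. Soc. \textbf{306} (1988), 233--263.

\end{thebibliography}
\end{document}
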